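\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\odd}{odd}

\title{Diagonal colorings of triangulations near the Borodin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin showed that $\lfloor(13+\sqrt{73+48g})/2\rfloor$ colors suffice for a diagonal coloring of any triangulation of Euler genus $g\geq 1$. Kr\'a\v{l} and \v{S}krekovski refuted the conjecture that this is always best possible. We find the exact number of colors needed on all but finitely many closed surfaces, orientable or not. It equals Borodin's bound outside an explicit set of genera of density $1/5$, and it is one less on that set. Most of the work goes into constructing triangulations whose edges and diagonals form a prescribed near-complete multigraph.
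\end{abstract}

\section{Introduction}

A \emph{triangulation} of a closed surface is an embedding of a simple graph on at least four vertices in which every face is a disk bounded by three edges. If the edge $uv$ lies on the faces $[u,v,a]$ and $[v,u,b]$, then the pair $ab$ is its \emph{diagonal}. The \emph{diagonal multigraph} $D(T)$ of a triangulation $T$ consists of the edges of $T$ and the diagonal of each edge. A proper coloring of $D(T)$ is called a \emph{diagonal} (or \emph{$1$-diagonal}) \emph{coloring} of $T$. We write $\dc(\Sigma)$ for the largest chromatic number of $D(T)$ over all triangulations $T$ of the surface $\Sigma$.

These colorings were introduced by Bouchet, Fouquet, Jolivet, and Rivi\`ere \cite{BFJR}. Sanders and Zhao \cite{SZ} showed that ten colors suffice on the sphere. On the other surfaces, there is an analogue of Heawood's bound:

\begin{theorem}[Borodin \cite{Borodin}]
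If $\Sigma$ has Euler genus $g\geq 1$, then
$$\dc(\Sigma)\leq B(g):=\left\lfloor\frac{13+\sqrt{73+48g}}{2}\right\rfloor.$$
\end{theorem}

By the Map Color Theorem \cite{Ringel}, Heawood's bound for ordinary colorings is exact except on the Klein bottle. Borodin's bound was likewise conjectured to be exact on every surface other than the sphere (see also Jensen and Toft \cite{JT}). Kr\'a\v{l} and \v{S}krekovski \cite{KS} disproved this conjecture, leaving the underlying problem open:

\begin{question}
On which surfaces is Borodin's bound attained, and what is $\dc(\Sigma)$ on the others?
\end{question}

We answer this question for all surfaces of large genus. The number $B(g)$ is the largest $n$ with $\binom n2\leq 6(n+g-2)$. Call $n$ \emph{feasible} for $g$ if it satisfies the stronger condition
$$6(n+g-2)-\binom n2\ \geq\ \begin{cases}0&\text{if $n$ is odd,}\\ 2n/5&\text{if $n$ is even,}\end{cases}$$
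and let $N(g)$ be the largest feasible integer.

\begin{theorem}\label{thm-upper}
Every triangulation of a surface of Euler genus $g\geq 2$ has a diagonal coloring with $N(g)$ colors, and even from arbitrary lists of size $N(g)$.
\end{theorem}

\begin{theorem}\label{thm-main}
There is a constant $g_0$ such that $\dc(\Sigma)=N(g)$ for every closed surface $\Sigma$ of Euler genus $g\geq g_0$.
\end{theorem}

Each value $B$ is taken by $B/6+O(1)$ consecutive genera. When $B$ is even, it is infeasible for the first $B/15+O(1)$ of them. Hence:

\begin{corollary}
Let $\Sigma$ have Euler genus $g\geq g_0$, and let $B=B(g)$. If $B$ is even and $60g<5B^2-61B+120$, then $\dc(\Sigma)=B-1$. Otherwise, $\dc(\Sigma)=B$. The first case occurs with density $1/5$ among both the orientable and the nonorientable surfaces.
\end{corollary}

The term $2n/5$ comes from parity. All degrees in $D(T)$ are even, so when $n$ is even, every vertex of a copy of $K_n$ meets a wasted edge. Repeating a pair corrects two vertices at the cost of one edge. An extra vertex of degree $5$ in $T$ does better: it corrects ten vertices using ten edges, while Euler's formula grants six more edges for the new vertex. We show that nothing is cheaper than this, and that the resulting multigraphs can be realized:

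\begin{theorem}\label{thm-realize}
Let $V$ be a set of $n$ vertices, where $n$ is sufficiently large. Let $Y$ be a loopless multigraph on $V$ of maximum degree at most $10$, and let $N_1,\dots,N_t$, $t\geq 0$, be disjoint $10$-element subsets of $V$. Form $G$ from the complete graph on $V$ by adding the edges of $Y$ and, for each $i$, a new vertex $x_i$ joined to $N_i$. If all degrees in $G$ are even and $e(G)=6(n+t+g-2)$, then every closed surface of Euler genus $g$ has a triangulation $T$ with $D(T)=G$.
\end{theorem}

In particular, $K_n$ itself is the diagonal multigraph of a nonorientable triangulation for all large $n\equiv 1,9\pmod{12}$, and of an orientable one for all large $n\equiv 13,21\pmod{24}$.

Our construction starts from embeddings derived from current graphs \cite{Ringel,GT} and corrects them by local changes. Jungerman and Ringel \cite{JR} varied the genus of a triangulation by subtracting handles, and Gross \cite{Gross} used edge flips to move its missing edges. Sun \cite{Sun} combines such flips with modifications that share no faces, and so can be made independently. We use independent flips and handles to move missing \emph{diagonals}. They are arranged into transformers and switchers in the sense of \cite{BKLO,GKLMO}, and the overall plan follows the refined absorption method of Delcourt and Postle \cite{DP}.

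Theorem \ref{thm-upper} is proven in Section \ref{sec-upper}. Theorem \ref{thm-realize} is proven across Sections \ref{sec-frames}--\ref{sec-realize}, and Theorem \ref{thm-main} is deduced in Section \ref{sec-lower}.

\section{Background}

Graphs are simple unless they are called multigraphs. Sums and differences of multigraphs are taken edge by edge, so $+$ never denotes a join. A multigraph is \emph{even} if all of its degrees are even. We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$.

A \emph{triangular map} is a closed surface, possibly disconnected, obtained by gluing triangles along their sides. It may have parallel edges, and $D(T)$ is defined for it as before. Each corner of a face contributes one end of a diagonal, so a vertex of degree $d$ in $T$ has degree $2d$ in $D(T)$. Euler's formula then gives:

\begin{proposition}\label{prop-euler}
If $T$ is a triangular map of Euler characteristic $\chi$, then $D(T)$ is even and has $6(|V(T)|-\chi)$ edges.
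\end{proposition}

We call a triangulation \emph{plain} if $D(T)$ is simple. The \emph{apexes} of a face are the third vertices of the three adjacent faces. In a plain triangulation, the vertices and apexes of a face are six distinct vertices. Consequently, the connected sum of two plain triangulations along a face is plain: the three new diagonals form a matching between the two sets of apexes.

We need the following special cases of two decomposition theorems. In the first, the degree threshold does not depend on the size of $F$.

\begin{theorem}[Glock, K\"uhn, Lo, Montgomery, and Osthus {\cite[Corollary 1.6]{GKLMO}}]\label{thm-decomp}
Let $F$ be an $r$-regular graph, $r\geq 2$, with chromatic number at most $20$, and let $n$ be sufficiently large in terms of $F$. Let $H$ be an $n$-vertex graph of minimum degree at least $(1-10^{-7})n$. If $r$ divides every degree of $H$ and $e(F)$ divides $e(H)$, then $H$ is an edge-disjoint union of copies of $F$.
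\end{theorem}

\begin{theorem}[Delcourt and Postle {\cite[Refined Omni-Absorber Theorem]{DP}}]\label{thm-omni}
There are constants $C\geq 1$ and $\varepsilon_0>0$ with the following property. Let $H$ be an $n$-vertex graph of minimum degree at least $(1-\varepsilon_0)n$, and let $X$ be a spanning subgraph of $H$ with $\Delta(X)\leq n/C$. Then there are a graph $A\subseteq H-X$ and a family $\cT$ of triangles of $X+A$ such that
\begin{itemize}
\item $\Delta(A)\leq C\max\{\Delta(X),\sqrt n\log n\}$,
\item every edge lies in at most $C$ members of $\cT$, and
\item for every even $L\subseteq X$ with $3\mid e(L)$, including the empty graph, $L+A$ is an edge-disjoint union of members of $\cT$.
\end{itemize}
\end{theorem}

The divisibility conditions in Theorem \ref{thm-decomp} can be met by deleting a few edges:

\begin{lemma}\label{lem-divide}
Let $\mu\geq 2$ be even, and let $n$ be large in terms of $\mu$. Every $n$-vertex graph $H$ of minimum degree at least $0.99n$ has a subgraph $Z$ with $\Delta(Z)<2\mu$ such that $\mu$ divides every degree of $H-Z$.
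\end{lemma}
\begin{proof}
Choose $f(v)\equiv\deg_H(v)\pmod\mu$ with $\mu\leq f(v)<2\mu$. The sum of these numbers is even. Let $Z\subseteq H$ have as many edges as possible subject to $\deg_Z\leq f$. Each vertex has at most $0.01n+2\mu$ non-neighbors in $H-Z$, counting itself. The vertices with $\deg_Z<f$ are pairwise nonadjacent in $H-Z$, so $e(Z)\geq 0.49\mu n$.

Suppose that $\deg_Z\neq f$. Then there are vertices $u$ and $v$, possibly equal, at which two more ends of edges can be added. At most $2\mu(0.02n+4\mu)<e(Z)$ edges of $Z$ meet a non-neighbor of $u$ or $v$ in $H-Z$. Replacing any other edge $xy$ of $Z$ by $ux$ and $vy$ contradicts maximality.
\end{proof}

\section{The upper bound}\label{sec-upper}

Let $\odd(G)$ be the number of vertices of odd degree in a graph $G$.

\begin{lemma}\label{lem-odd}
Let $T$ be a triangulation of Euler genus $g$, let $S$ be a set of at least three of its vertices, and let $G$ be the simple graph underlying $D(T)[S]$. Then
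$$e(G)+\tfrac25\odd(G)\leq 6(|S|+g-2).$$
\end{lemma}
\begin{proof}
We first embed a spanning subgraph $H$ of $G$. It contains the edges of $T[S]$. If another edge of $G$ is the diagonal of an edge with no end in $S$, we draw it across one such edge and add it to $H$. No crossings arise, since a face with just one vertex in $S$ has just one edge avoiding $S$.

Call the components of the complement of $H$ \emph{regions}. Let $\ell(R)$ be the number of corners of a region $R$, that is, the total length of its boundary walks. A disk region has $\ell(R)\geq 3$, because $H$ is simple and $|S|\geq 3$. Every other region has Euler characteristic $\chi(R)\leq 0$. By Euler's formula,
\begin{equation}\label{eq-euler}
6(|S|+g-2)=\sum_R\bigl(3\ell(R)-6\chi(R)\bigr).
\end{equation}

For each edge $ac$ of $G-H$, choose one edge of $T$ whose diagonal is $ac$, and assign the two ends of $ac$ to corners as follows.
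\begin{itemize}
\item If the chosen edge has both ends in $S$, then its two faces are regions. Use their corners at $a$ and $c$.
\item Otherwise, the chosen edge is $ux$ with $u\in S$ and $x\notin S$. Then $a,u,c$ are consecutive on a boundary walk of the region containing $x$. We call $ac$ a \emph{chord} that \emph{cuts off} this corner at $u$, and we use the preceding and following corners.
\end{itemize}
A corner of a region that is a face of $T$ receives at most one end. Any other corner receives at most two, since each corner is cut off by at most one chord. Let $\ell_i(R)$ count the corners of $R$ that receive $i$ ends.

A corner that receives $i$ ends contributes $1+i$ to the degree of its vertex in $G$. Call the corner \emph{odd} if $i\in\{0,2\}$, and let $k(v)$ be the number of odd corners at $v$. Then $\deg_G(v)\equiv k(v)\pmod 2$. Define the charges
$$w(R)=21\ell_0(R)+20\ell_1(R)+11\ell_2(R)-60\chi(R),\qquad w(v)=8\lfloor k(v)/2\rfloor .$$
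Here $w(v)$ is $4k(v)$, less $4$ if $v$ has odd degree. The coefficient of $\ell_i$ is $30-5(1+i)$, less $4$ for an odd corner. By \eqref{eq-euler}, the total charge is therefore
$$60(|S|+g-2)-10e(G)-4\odd(G),$$
and we must show that it is nonnegative.

A \emph{full pentagon} is a disk region with five corners and five chords. It has charge $-5$. We claim that every other region $R$ can pay $1$ across each side that it shares with a full pentagon. If $R$ is a face of $T$, then $w(R)=\ell_0(R)$, and the corner opposite such a side receives no end. In the remaining cases, we check that $w(R)\geq\ell(R)$:
\begin{itemize}
\item A disk with three corners has no chords, since chords are not edges of $H$. Thus $w(R)=3$.
\item In a disk with four corners, chords cutting off opposite corners would be the same edge of $G$. Thus $\ell_2(R)=0$ and $w(R)\geq 20$.
\item In a disk with five corners and a missing chord, two corners receive at most one end. Thus $w(R)\geq 13$.
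\item A disk with $\ell\geq 6$ corners has $w(R)\geq 11\ell-60\geq\ell$.
\item A region that is not a disk has $w(R)\geq 11\ell(R)$.
\end{itemize}

Finally, if an edge of $H$ has full pentagons on both sides, let each of its ends pay $1$ to one of these sides. Every corner of a full pentagon is odd and lies between two distinct edges. A vertex $v$ on $j\geq 1$ such edges thus has $k(v)\geq\max\{j,2\}$, so $w(v)\geq j$. Each full pentagon has now received $5$, and no charge is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Since $g\geq 2$, the integer $13$ is feasible, so $n=N(g)+1$ is at least $14$. Let $c=(n-1)/2$ if $n$ is odd, and $c=(n-1)/2+2/5$ if $n$ is even. In both cases, $c>6$.

Suppose that some graph $G$ as in Lemma \ref{lem-odd} has minimum degree at least $n-1$. Then $|S|\geq n$, and each vertex contributes at least $c$ to $e(G)+\frac25\odd(G)$. Hence
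$$(c-6)n\leq(c-6)|S|\leq 6(g-2),$$
which says that $n$ is feasible, a contradiction. So every subgraph of $D(T)$ has a vertex with fewer than $N(g)$ neighbors, and we can color greedily.
\end{proof}

\section{Frames and current graphs}\label{sec-frames}

We will assemble a triangulation from many maps that use the same vertex names, and then merge the vertices that share a name.

A \emph{frame} is a triangular map with labeled vertices and a set of oriented faces called \emph{ports}, no two of which share an edge. Labels may repeat, but we require the vertices and apexes of each port to have six distinct labels. These labels form the \emph{span} of the port. A port may be \emph{owned} by one of its vertices. A frame is \emph{oriented} if the orientations of its ports come from an orientation of the map.

The \emph{graph} $\Gamma$ of a frame is the multigraph on the labels formed by all edges and diagonals, except for the diagonals of the edges of ports. To \emph{release} a port is to make it an ordinary face. This adds three diagonals to $\Gamma$, which form a perfect matching on the span.

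\subsection{Plain triangulations}

For $q\geq 19$, let $T_q$ be the oriented triangulation of the torus with vertex set $\Z_q$ and faces
$$U_i=[i,i+1,i+5]\quad\text{and}\quad[i,i+5,i+4],\qquad i\in\Z_q.$$
The rotation at $0$ is $(1,5,4,-1,-5,-4)$. The edges have differences $\pm1,\pm4,\pm5$ and the diagonals have differences $\pm3,\pm6,\pm9$, so $T_q$ is plain. No two faces $U_i$ share an edge.

\begin{construction}\label{con-cover}
Let $m\geq 23$ be prime. For $v=0,\dots,19$, let $\gamma_v=\pm(1,v)\in\Z_m^2$, where the signs repeat the pattern $+,-,-,+$. These vectors are pairwise linearly independent and sum to zero. Using a spanning tree, we can therefore put currents on the edges of $T_{20}$ with excess $\gamma_v$ at each vertex $v$. That is, we choose $\alpha(f,f')=-\alpha(f',f)\in\Z_m^2$ for adjacent faces $f,f'$ so that the sum around $v$ is $\gamma_v$.

Let $W_m$ be the derived map. Its faces are the pairs $(f,a)$ with $a\in\Z_m^2$, and $(f,a)$ is glued to $(f',a+\alpha(f,f'))$. For $j\in\Z_m$, \emph{layer} $j$ consists of the faces $(U_v,a)$ with $v\in\Z_{20}$ and $a\in\{j\}\times\Z_m$. The face $(U_v,a)$ is owned by its vertex lying over $v$.
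\end{construction}

\begin{lemma}\label{lem-cover}
The map $W_m$ is an oriented plain triangulation with $20m$ vertices, all of degree $6m$. They split into $20$ \emph{fibers} of size $m$, each independent in $D(W_m)$. No two faces in the layers share an edge. In each layer, every vertex owns one face and lies in six spans. The spans of the $m$ faces owned by a vertex pairwise meet only in that vertex.
\end{lemma}
\begin{proof}
The map $W_m$ is a branched cover of $T_{20}$. The group $\Z_m^2$ acts regularly on the lifts of each face and each edge. The vertices over $v$, which form a fiber, are an orbit with stabilizer $\langle\gamma_v\rangle$. This gives the number of vertices and their degrees.

Each edge of $D(W_m)$ projects to an edge $uv$ of the simple graph $D(T_{20})$, so the fibers are independent. Two parallel edges would have the same projection, and so would differ by a nonzero translation fixing both ends. This is impossible, as $\langle\gamma_u\rangle\cap\langle\gamma_v\rangle=0$.

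The subgroup $\{0\}\times\Z_m$ acts regularly on every fiber. Each vertex of $T_{20}$ owns one of the faces $U_i$ and lies in six of their spans, so the same holds in each layer. Finally, the faces owned by a vertex over $v$ form an orbit of $\langle\gamma_v\rangle$, and this group acts freely on every other fiber.
\end{proof}

Let $F_m$ be the graph of the frame $W_m$ with distinct labels and with layer $0$ as its ports. By Lemma \ref{lem-cover}, $F_m$ is $(12m-6)$-regular and $20$-colorable. We write $W$ for this frame when $m=23$, and we fix a \emph{spare face} of $W$ in layer $1$.

\subsection{Joining ports}

We use three oriented plain triangulations, called \emph{connectors}. Each has distinguished faces $h_0,\dots,h_r$, called \emph{holes}, that cover its vertices.

Two of the connectors are $T_{21}$ and $T_{24}$ with the holes $U_{3i}$. These are seven and eight disjoint faces, respectively.

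The third is the \emph{merging connector}. It is the oriented connected sum of $T_{21}$ and $T_{20}$ along the face $[0,-1,-5]$ of each, with the two vertices $0$ identified. Its thirteen holes are the seven holes of $T_{21}$ and the faces
$$\{0,1,5\},\ \{2,3,7\},\ \{4,8,9\},\ \{6,10,11\},\ \{12,16,17\},\ \{13,14,18\}$$
of $T_{20}$. They are disjoint, except that the two copies $h_0$ and $h_1$ of $\{0,1,5\}$ share the vertex $0$. In either torus, the apexes of $[0,-1,-5]$ are $4,-4,-6$, and the apexes of $\{0,1,5\}$ are $4,-4,6$. It follows that:
\begin{itemize}
\item[($*$)] no edge or diagonal joins $h_0\setminus\{0\}$ to $h_1\setminus\{0\}$, and no apex of $h_0$ or $h_1$ lies in $h_0\cup h_1$.
\end{itemize}

\begin{construction}\label{con-splice}
Choose a connector, and choose ports $f_0,\dots,f_r$ of a frame whose spans are pairwise disjoint. For the merging connector, require instead that $f_0$ and $f_1$ contain distinct vertices with the same label $v$, and that the spans have no other overlap. To \emph{splice} the connector into the frame, delete the interiors of $f_i$ and $h_i$ and glue their boundaries, for each $i$, respecting their orientations. In the merging case, glue both vertices labeled $v$ to $0$.
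\end{construction}

\begin{lemma}\label{lem-splice}
A splice produces a frame with the following properties.
\begin{enumerate}
\item The vertices are unchanged, except that a merging splice identifies the two chosen vertices labeled $v$. The other ports and their spans are unchanged.
\item The graph $\Gamma$ gains a simple graph, each edge of which joins the spans of two of the ports $f_i$. In the merging case, each such edge has an end in the span of some $f_i$ with $i\geq 2$. The added graph depends only on the ports and the faces adjacent to them.
\item The Euler characteristic changes by an even number, which is $-14$ for $T_{21}$ and $-16$ for $T_{24}$.
\item An oriented frame stays oriented, and a nonorientable map stays nonorientable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the connector. At each of its vertices, one or two edges of the link are replaced by paths, so the link is still a single cycle. Faces adjacent to the other ports are untouched, since ports share no edges. This proves (1).

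There are two kinds of new pairs. The first kind are the edges of $M$ that are not on holes, and their diagonals. These are distinct, and none lies within one hole, because $M$ is plain. The second kind are the new diagonals of the glued edges. Each of these joins a different apex of a port $f_i$ to an apex of $h_i$. Together with ($*$), this proves (2).

Counting vertices, edges and faces shows that the Euler characteristic changes by $\chi(M)-2(r+1)$, which proves (3).

The first half of (4) is immediate. For the second, note that the complement of the holes in $M$ is connected. An orientation of the new map therefore agrees there with one of the two orientations of $M$. It then directs the boundary of each hole cyclically, so it extends over the deleted ports to an orientation of the original map.
\end{proof}

\subsection{Padding}

The next construction supplies ports to a given configuration of faces and removes its unwanted diagonals.

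\begin{construction}\label{con-pad}
Let $Q$ be a set of faces of a triangulation $P$. Along each face of $P$ not in $Q$, take the connected sum with a copy of $W$, using the spare face of the copy and respecting orientations if $P$ is oriented. If a vertex now owns several ports, release all but one. Give all vertices distinct labels.
\end{construction}

In the resulting frame, every vertex owns a port, except for those vertices of $P$ whose faces all belong to $Q$. The graph of the frame consists of
\begin{itemize}
\item the edges of $P$,
\item the diagonals of the edges that lie between two faces of $Q$, and
\item a simple graph with no edge inside $V(P)$.
\end{itemize}
Indeed, the only edges of $D(W)$ inside the spare face are its sides. Also, each new diagonal joins a different apex of a spare face to a vertex outside that copy of $W$. The frame has the same orientability as $P$, and its Euler characteristic has the same parity.

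To \emph{pad a disk}, we cone off its boundary to a new vertex and apply Construction \ref{con-pad} with $Q$ the faces of the disk. We need three \emph{special pieces}, each with some distinguished labels called \emph{roots}.

\begin{itemize}
\item The \emph{crosscap piece} is obtained from the embedding of $K_6$ in the projective plane, with $Q=\emptyset$. It has no roots, and its graph is simple.
\item The \emph{diagonal piece} is the padded disk formed by two faces $[a,b,u]$ and $[b,a,v]$. Its roots are $u$ and $v$. Its graph is simple, and it contains $uv$ as a diagonal.
\item The \emph{wheel piece} is the padded disk formed by five faces around a \emph{hub} $x$ and five more faces, each joining a rim edge to a new vertex. Its roots are the ten vertices of the disk other than $x$. Its graph is simple. In this graph, $x$ is adjacent to exactly the ten roots, and there are $20$ edges between roots. The hub owns no port and lies in no span.
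\end{itemize}

\section{Switches from edge flips}\label{sec-switch}

Let $H_0$ and $H_1$ be graphs on a set of labels, again called \emph{roots}. A \emph{switch from $H_0$ to $H_1$} is a pair of oriented frames, its \emph{states} $0$ and $1$, with the following properties:
\begin{itemize}
\item[(S1)] The states have the same labeled vertices, the same oriented ports, and the same faces adjacent to the ports. Every vertex owns one port, and there are no other ports.
\item[(S2)] The graph of state $i$ is $R+H_i$, where $R$ is a simple graph with no edge between two roots.
\end{itemize}
By (S1) and Lemma \ref{lem-splice}, a splice made in one state can be made in the other, and it adds the same pairs. When we take disjoint unions of frames below, all labels are different unless we say otherwise.

\begin{lemma}\label{lem-pivot}
For distinct labels $a,b,x,y$, there is a switch from $\{ax,bx\}$ to $\{ay,by\}$.
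\end{lemma}
\begin{proof}
Take a quadrangle $[s,t,s',t']$, and call $s,s'$ its \emph{sources} and $t,t'$ its \emph{sinks}. For each source $\sigma$ and sink $\tau$, attach a triangle with a new vertex $z_{\sigma\tau}$ to the side opposite $\sigma\tau$. Triangulate the quadrangle by the edge $ss'$ in state $0$, and flip this edge to $tt'$ in state $1$. Pad the disk, in the same way for both states.

The two frames satisfy (S1). In both states, the graph has a $K_4$ on the quadrangle and joins each $z_{\sigma\tau}$ to the two ends of its side. It also contains the diagonal $z_{\sigma\tau}\sigma$ in state $0$, and the diagonal $z_{\sigma\tau}\tau$ in state $1$. All other edges are the same in both states and have an end outside the disk.

We combine nine of these pairs of frames. Consider the digraph on $\Z_3^2$ with arcs from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. It has nine induced directed cycles of the following kinds: three rows, three columns, and, for each $d\in\Z_3$, the cycle on the nodes with $i-j\in\{d,d+1\}$. At each node, each of the four pairs of an incoming and an outgoing arc lies on exactly one of these cycles, and the four cycles are different.

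We use the arcs and the nine cycles as labels. Place one padded disk at each node. Label its sources by the incoming arcs, its sinks by the outgoing arcs, and $z_{\sigma\tau}$ by the cycle through $\sigma$ and $\tau$. Put all nine disks in the same state.

The graph of the union is simple. The nine copies of $K_4$ are edge-disjoint, because two nodes share at most one arc. A cycle is joined once to each other arc that meets it, because it is induced. It is also joined once to each of its own arcs, by a diagonal. That diagonal occurs at the head of the arc in state $0$ and at its tail in state $1$. In particular, both states have the same graph.

Now choose one arc, and let $a$ and $b$ be the two cycles containing it. Relabel this arc as $x$ in the disk at its head and as $y$ in the disk at its tail. The only edges among $a,b,x,y$ are then $ax,bx$ in state $0$ and $ay,by$ in state $1$. The rest of the graph is the same in both states.
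\end{proof}

\begin{lemma}\label{lem-transform}
Let $H_0$ and $H_1$ be graphs on the same vertex set with the same number of edges and the same vertices of odd degree. Then there is a switch from $H_0$ to $H_1$.
\end{lemma}
\begin{proof}
First consider a connected even graph $H$ with an Euler tour $(v_1,\dots,v_r)$, and a cycle $O=(w_1,\dots,w_r)$ on new labels. Replace $v_1,\dots,v_r$ in the tour by $w_1,\dots,w_r$, one at a time. Each replacement changes the middle vertex of a path of length $2$, so Lemma \ref{lem-pivot} provides a switch for it.

The intermediate edges are $w_1v_r$ and $w_iv_{i+1}$ for $1\leq i<r$. They are distinct, and each is created by one replacement and removed by another. The union of the $r$ switches therefore has graph $R'+H$ in state $0$ and $R'+O$ in state $1$. Here $R'$ is simple, and each of its edges either joins $V(H)$ to $V(O)$ or has an end outside both sets.

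For the general case, take a new vertex. Join it to each vertex of odd degree in $H_0$ by one new path of length $2$, and to each other vertex of $H_0$ by two such paths. Let $J$ be the union of these paths. Then $H_0+J$ and $H_1+J$ are connected even graphs of the same size.

Take two disjoint cycles $O$ and $O'$ of this size on new labels. Apply the first part to pass from $H_0+J$ to $O$, from $O$ to $O'$, and, with the states reversed, from $O'$ to $H_1+J$. In state $i$, the union has graph $H_i+J+O+O'$ plus the three graphs $R'$. The summands other than $H_i$ are edge-disjoint and have no edge inside $V(H_0)$.
\end{proof}

Flips preserve the number of edges. To gain edges, we add a handle by exchanging one connector for another. An \emph{absorber} for a graph $H$ is a switch from the edgeless graph on $V(H)$ to $H$.

\begin{lemma}\label{lem-absorber}
Every even graph $H$ with $12$ edges has an absorber.
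\end{lemma}
\begin{proof}
Take eight copies of $W$ on new labels, and make their spare faces into additional ports. Form one frame by splicing $T_{21}$ to seven of these ports and releasing the eighth. Form a second frame by splicing $T_{24}$ to all eight.

These two frames satisfy (S1), and their graphs $\Gamma_0$ and $\Gamma_1$ are simple. Their diagonal multigraphs are obtained from $\Gamma_0$ and $\Gamma_1$ by adding the same set of diagonals. By Proposition \ref{prop-euler} and Lemma \ref{lem-splice}(3), the graphs $\Gamma_0$ and $\Gamma_1$ have the same vertices of odd degree, and $e(\Gamma_1)=e(\Gamma_0)+12$.

Let $A_i$ consist of the edges of $\Gamma_i$ that are not in $\Gamma_{1-i}$. Lemma \ref{lem-transform} gives a switch from $A_1$ to $A_0+H$, whose roots are the vertices of $H$ and the labels of the eight copies. Let $R$ be its graph from (S2). Combine state $i$ of this switch with the frame whose graph is $\Gamma_i$. The resulting graph is $(\Gamma_0\cup\Gamma_1)+R$ for $i=0$, and the same graph plus $H$ for $i=1$.
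\end{proof}

\section{Realizing near-complete multigraphs}\label{sec-realize}

Fix an absorber for each even graph with $12$ edges and no isolated vertices. Let $K\geq 77$ be a constant such that the maps of these absorbers and of the special pieces have at most $K$ vertices. They then have at most $K$ labels and at most $K$ ports. A merging splice involves $13\cdot 6-1=77$ labels.

Consider a frame in which every label in the $n$-element set $V$ has one designated vertex, its \emph{anchor}. The other vertices with labels in $V$ are called \emph{copies}. Let $\cP$ be a set of ports with spans in $V$, and let $H$ be a graph on $V$. We say that $(\cP,H)$ is \emph{$c$-rich} if:
\begin{itemize}
\item[(R1)] for each $v\in V$, the anchor of $v$ lies on at least $cn$ ports of $\cP$ whose spans pairwise meet only in $v$;
\item[(R2)] each label lies in at most $n$ spans of ports of $\cP$;
\item[(R3)] for each $S\subseteq V$ with $|S|\leq K$, at least $cn^2$ ports of $\cP$ have their span disjoint from $S$ and completely joined to $S$ in $H$.
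\end{itemize}
By (R2), deleting a graph of maximum degree at most $cn/(2K)$ from $H$ leaves a $(c/2)$-rich pair.

\begin{lemma}\label{lem-greedy}
Let $1/n\ll\xi\ll c,\varepsilon,1/K$, and let $(\cP,H)$ be $c$-rich.
\begin{enumerate}
\item[(a)] Suppose we are given at most $\xi n^2$ graphs on at most $K$ vertices each. Each has a possibly empty independent set of roots, which are distinct elements of $V$, and each element of $V$ is a root of at most $\xi n$ of the graphs. Then the graphs can be embedded edge-disjointly in $H$, fixing their roots, so that each element of $V$ lies in at most $\varepsilon n$ of them.
\item[(b)] Suppose that every copy owns a port outside $\cP$ with span in $V$, and that each label lies in at most $\xi n$ of these spans. Then all copies can be merged with their anchors by splices that use these ports and ports of $\cP$. The pairs added to $\Gamma$ are distinct edges of $H$, and they form a graph of maximum degree at most $\varepsilon n$.
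\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\varepsilon\ll c,1/K$. We handle one graph or one copy at a time, in at most $\xi n^2$ steps. Each step involves at most $K$ labels. Some of them are prescribed, namely the roots or the span of the copy's port, and the rest are chosen.

Call a label \emph{full} once it has been chosen in at least $\varepsilon n/(2K)$ steps. We never choose a full label. At most $2K^2\xi n/\varepsilon$ labels are ever full, and each label takes part in at most $\varepsilon n/K$ steps. Hence the edges of $H$ that we use have maximum degree at most $\varepsilon n$.

Let $S$ be the set of labels determined so far in the current step. Fewer than $cn/4$ labels are full or are joined to $S$ by an edge used in an earlier step. By (R2), these labels lie in fewer than $cn^2/4$ spans. Also, fewer than $cn^2/4$ ports have been used. By (R3), some unused port of $\cP$ has a span that contains no full label and is completely joined to $S$ by unused edges of $H$.

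For (a), embed the vertices one by one, each time taking a label from such a span.

For (b), let $f_0$ be the port of a copy labeled $v$. Of the ports given by (R1), at most $\varepsilon n$ have been used. At most $cn/4+5$ of them have in their span a label other than $v$ that is full or lies in the span of $f_0$. Take any remaining one as $f_1$. Then choose $f_2,\dots,f_{12}$ in turn as above, and splice in the merging connector. By Lemma \ref{lem-splice}(2), it adds only unused edges of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-realize}]
Let $\Sigma$ be the given surface. With $C$ and $\varepsilon_0$ from Theorem \ref{thm-omni}, choose constants
$$1/n\ll 1/k,\,\eta\ll p\ll\varepsilon_1\ll\varepsilon_2\ll\beta\ll 1/K,\ 1/C,\ \varepsilon_0,$$
where $k$ is prime. The first three steps do not depend on $G$ or $\Sigma$.

\medskip\noindent\emph{Step 1: the base frame.}
Let $m$ be a prime with $\beta n\leq m\leq 2\beta n$. Split $V$ into blocks of size $20m$ and a remainder of size less than $20m$. Label one copy of $W_m$ bijectively by each block. Label one further copy of $W_m$ by the remainder and by enough labels taken from twenty fibers in twenty different blocks. The union of these fibers is independent in the earlier diagonal graphs. Hence all the edges and diagonals of these maps form a simple graph $D_0$ on $V$, with $\Delta(D_0)\leq 24m\leq 48\beta n$.

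The anchor of a label is its vertex in a block if there is one, and its vertex in the last map otherwise. Put $s=\lceil pn\rceil$. The ports are:
\begin{itemize}
\item the set $\cP_1$ of faces owned by anchors in layers $s+1,\dots,m-1$,
\item the set $\cP_2$ of faces owned by anchors in layers $1,\dots,s$, and
\item for each vertex that is not an anchor, the face it owns in layer $0$.
\end{itemize}

Each layer contributes $n$ ports to $\cP_1$ or $\cP_2$, and each label lies in at most $12$ spans from each layer. Suppose that $H$ has minimum degree at least $(1-60\beta)n$ and $|S|\leq K$. Then at most $720K\beta n\leq n/2$ ports from each layer have a span that is not completely joined to $S$ in $H$. With Lemma \ref{lem-cover}, this shows that $(\cP_1,H)$ is $(\beta/4)$-rich for every such $H$.

\medskip\noindent\emph{Step 2: the reserve.}
Form $X_1$ by keeping each edge of $K_n-D_0$ independently with probability $p$. For a fixed $S$ with $|S|\leq K$, count the ports of $\cP_2$ whose span is completely joined to $S$ in $X_1$. By Step 1, this number has mean at least $p^{6K+1}n^2/2$. It depends on at most $Kn$ random choices, each of which changes it by at most $n$. By the bounded differences inequality \cite{McD}, it falls below half of its mean with probability $e^{-\Omega(n)}$. A union bound, together with Chernoff's bound for the degrees, lets us fix $X_1$ so that $(\cP_2,X_1)$ is $(p^{6K+1}/4)$-rich and $\Delta(X_1)\leq 2pn$.

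Let $X_2\subseteq D_0$ consist of the diagonals of the edges of the ports in $\cP_2$, and put $X=X_1+X_2$. Then $\Delta(X)\leq 15pn$. Apply Theorem \ref{thm-omni} to $X$ inside $K_n-D_0+X_2$, obtaining $A$ and $\cT$. We have $\Delta(A)\leq 15Cpn$, and each label lies in $O(pn)$ members of $\cT$, with the constant depending only on $C$.

\medskip\noindent\emph{Step 3: the absorbers.}
We apply Lemma \ref{lem-greedy} three times with $\cP_1$, each time in the part of $K_n-D_0-X_1-A$ that is still unused. This graph keeps minimum degree at least $(1-60\beta)n$ throughout.

First, list the members of $\cT$ in any order, and insert three \emph{filler} triangles between each two consecutive members. (Such a list is also used in \cite{DP}.) Embed the fillers by part (a), with each label in at most $\varepsilon_1n$ of them. Let $\Phi$ be their union.

Second, for every four pairwise edge-disjoint triangles that lie among five consecutive terms of the list, take an absorber for their union. Each term belongs to at most $20$ such quadruples. Embed the graphs $R$ of these absorbers by part (a), with each label in at most $\varepsilon_2n$ of them. Relabel the absorbers according to these embeddings, and add them to the frame in state $0$.

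Third, merge all copies with their anchors by part (b), using a graph of maximum degree at most $\beta n$. Release the unused ports of $\cP_1$.

We now have an oriented frame with one vertex for each label in $V$, whose set of ports is $\cP_2$. Its graph $\Gamma_*$ is simple and edge-disjoint from $X+A+\Phi$. The graph
$$H_*=K_n-\Gamma_*-X-A-\Phi$$
has minimum degree at least $(1-60\beta)n$.

\medskip\noindent\emph{Step 4: covering $H_*$.}
By the Hajnal--Szemer\'edi theorem \cite{HS}, a graph on $10q$ vertices with minimum degree at least $9q$ can be partitioned into $10$-cliques. So $H_*$ contains $t$ disjoint $10$-cliques. After permuting the labels in Steps 1--3, we may assume that these are $N_1,\dots,N_t$.

For each $i$, take a wheel piece with hub $x_i$ and roots $N_i$, and delete from $H_*$ the $20$ edges between its roots. Apply Lemma \ref{lem-divide} with $\mu=2e(F_k)$ to what remains, and delete the resulting graph $Z$. All degrees are now divisible by $2e(F_k)$. They are therefore divisible by the degree of $F_k$, and the number of edges is divisible by $e(F_k)$. By Theorem \ref{thm-decomp}, the rest of $H_*$ splits into copies of $F_k$. For each of them, add to the frame a correspondingly labeled $W_k$, with layer $0$ as its ports.

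For each edge of $Z$ and each edge of $Y$, take a diagonal piece rooted at its ends. If $\Sigma$ is nonorientable, also take one crosscap piece if $g$ is odd, and two if $g$ is even. There are $O(\mu n)$ special pieces, and each label is a root of at most $2\mu+11$ of them. Omit from their graphs the hubs and the edges between roots, and embed what is left in $X_1$ by Lemma \ref{lem-greedy}(a), with each label in at most $\eta n$ pieces. Add the pieces, so labeled, to the frame.

Each label lies in at most $n/(12k-6)$ copies of $F_k$. It therefore lies in at most $6n/(12k-6)+K\eta n$ spans of the ports added in this step. The pair formed by $\cP_2$ and the unused part of $X_1$ is still $(p^{6K+1}/8)$-rich. Hence Lemma \ref{lem-greedy}(b) merges all copies with their anchors. Release the unused ports of $\cP_2$, which adds some edges of $X_2$.

The result is a triangular map $T_0$ with exactly one vertex for each vertex of $G$, and
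$$D(T_0)=G-(L+A+\Phi)$$
for some subgraph $L$ of $X$.

\medskip\noindent\emph{Step 5: changing states.}
Splices preserve the parity of the Euler characteristic, and the crosscap pieces are the only ingredients for which it is odd. Thus $\chi(T_0)\equiv g\pmod 2$. By Proposition \ref{prop-euler} and the hypotheses on $G$, the graph $L+A+\Phi$ is even and its number of edges is divisible by $12$.

Both $A$ and $\Phi$ are edge-disjoint unions of triangles, so $L$ is even and $3\mid e(L)$. By Theorem \ref{thm-omni}, $L+A$ is an edge-disjoint union of members of $\cT$. Select these members and all the fillers. The number of selected triangles is divisible by $4$, so we can cut them into consecutive groups of four along the list. Any two unselected terms are separated by at least three fillers, so each group lies among five consecutive terms. Each group therefore has an absorber.

Put these absorbers in state $1$, keeping all the splices as before. The new triangular map $T$ satisfies $D(T)=G$.

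The edges of $Y$ arise as diagonals and $G-Y$ is simple, so the graph of $T$ is simple. Since $G$ is connected, so is $T$. Hence $T$ is a triangulation, and it has Euler genus $g$ by Proposition \ref{prop-euler}. By Lemma \ref{lem-splice}(4), it is orientable exactly when no crosscap piece was used. So $T$ triangulates $\Sigma$.
\end{proof}

\section{The lower bound}\label{sec-lower}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $n=N(g)$, which is large when $g$ is. By Theorem \ref{thm-upper}, it suffices to find a triangulation $T$ of $\Sigma$ with $K_n\subseteq D(T)$. Put
$$\rho=6(n+g-2)-\binom n2 .$$
Since $n+1$ is not feasible, $\rho<2n$. To apply Theorem \ref{thm-realize}, we must choose $Y$ and $N_1,\dots,N_t$ so that $G$ is even and $e(Y)=\rho-4t$. The walks in $K_n$ used below have length less than $2n$. We choose them to visit each vertex at most four times, which ensures that $\Delta(Y)\leq 10$.

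Suppose that $n$ is odd. Since $\binom n2\not\equiv 2\pmod 3$, we have $\rho\neq 1$. Take $t=0$, and let $Y$ be a closed walk of length $\rho$.

Suppose that $n$ is even, and write $n=10q+2r$ with $0\leq r\leq 4$. Feasibility gives $\rho\geq\lceil 2n/5\rceil=4q+r$. If $\rho=4q+r$, take $t=q$, and let $Y$ be a perfect matching on the $2r$ vertices outside the sets $N_i$.

If $\rho>4q+r$, take $t=q-1$, and start with a perfect matching on the $2r+10$ vertices outside the sets $N_i$. Form $Y$ by replacing one of its edges with a walk of length $\rho-4q-r$ between the same ends. Then $e(Y)=\rho-4q+4=\rho-4t$.

In each case, $G$ is even, and Theorem \ref{thm-realize} gives the required triangulation.
\end{proof}

\section{Conclusion}

We determined the diagonal chromatic number of every surface of sufficiently large genus. By Theorem \ref{thm-upper}, the list version of the problem has the same answer on these surfaces.

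Finitely many surfaces remain. The upper bound holds for every $g\geq 2$; for example, it shows that $13$ colors suffice in Euler genus $4$, where $B(4)=14$. The constant $g_0$ depends on Theorems \ref{thm-decomp} and \ref{thm-omni}, and we have not estimated it. Explicit families of current graphs might show that $\dc(\Sigma)=N(g)$ with only a few small exceptions.

Hor\v{n}\'ak and Jendrol' \cite{HJ} introduced the more general $d$-diagonal colorings, in which two vertices get different colors if they share a face after the deletion of at most $d$ edges. Is there an exact formula for triangulations of large genus when $d\geq 2$? One would need an analogue of Lemma \ref{lem-odd} that identifies the cheapest way to correct the degrees.

\end{document}
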